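\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}

\vspace*{2cm}
\centerline{\Large\bf Entropy Dips and the Big Bang}
\vskip 2cm

\begin{quote}
We prove that when the coarse-grained entropy of a typical state of a large
finite quantum system dips below equilibrium, it almost always does so by
growing a branch of nearly the lowest possible entropy. This holds even for
shallow dips, and needs neither a tuned spectrum nor a special initial state.
For random eigenvectors we also find the exact frequency exponent of dips of
every macroscopic depth.
\end{quote}

\newpage
\baselineskip 17pt

The low entropy of the big bang still lacks a generic dynamical explanation.
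Bak \cite{bak} proposed that the universe is dual to a finite quantum system
and that the big bang is the peak of a rare, huge fluctuation of that system.
The proposal does not say why the fluctuation should be huge. Dyson, Kleban
and Susskind \cite{dks} argued that it should not be: if an entropy deficit
$\Delta$ has probability $e^{-\Delta}$, then almost every fluctuation is as
small as it can be. Carroll, Diachenko and Dulani \cite{cdd} have recently
found a way around this objection. They follow the Boltzmann entropy of the
global wave function and obtain a distinguished big bang excursion. They
require exactly commensurate energy gaps and an initial state placed in the
lowest-entropy macrostate.

In this note we show that big bangs dominate the excursions of that same
entropy without either requirement. The spectrum is generic and the initial
state is typical. We need only one low-entropy state that is well spread over
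the energy levels.

The key observation is that a wave function can lower its mean entropy by
$\Delta$ in many ways. It can move all of its weight to a macrostate of deficit
$\Delta$, or only a weight $\Delta/L$ to a macrostate of much larger deficit
$L$. We shall see that a small weight $p$ gathers in a small subspace for a
fraction of about $e^{-Dp}$ of the time, where $D$ is the dimension of the
Hilbert space. To leading order this cost does not depend on the dimension of
the subspace. The cheapest dip therefore uses the largest $L$ available.

Several ingredients are known. Time averages reduce to averages over a torus
of phases, which gives upper bounds on fluctuations that are exponential in
the dimension \cite{lpsw}. Cao and Kurchan \cite{ck} treated this torus as a
system of XY spins and computed the large deviations of the return
probability. Extreme fluctuations were studied heuristically and numerically
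in \cite{dsa,faiez}. A concentration bound for the entropy, which deteriorates
when very small macrostates are present, is given in \cite{nkwb}. Condensation
onto one component occurs in ensembles of random states with a prescribed mean
energy \cite{fine} or entanglement entropy \cite{nmv}, and our mechanism is of
the same kind. What we add is a proof that the entropy deficit condenses on
the lowest macrostates along the orbit of a single state, with explicit errors
and control of the history before and after the dip.

Following \cite{bak,dks,cdd}, we assume that a universe with a positive
cosmological constant is described by a Hamiltonian $H$ on $\mathbb C^D$, with
$\log D\sim10^{122}$. Its $m$ macrostates are mutually orthogonal projectors
$P_\alpha$ that sum to one. For a unit vector $\psi$ put
\[
V_\alpha=\Tr P_\alpha,\quad S_\alpha=\log V_\alpha,\quad
q_\alpha=\frac{V_\alpha}{D},\quad L_\alpha=\log\frac1{q_\alpha},\quad
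p_\alpha=\|P_\alpha\psi\|^2 .
\]
Let $\alpha=0$ label a smallest macrostate, and write $L=L_0$. The Boltzmann
entropy used in \cite{cdd} is $\sum p_\alpha S_\alpha$. The observational
entropy \cite{sda} is $\sum p_\alpha(S_\alpha-\log p_\alpha)$. We treat both.
The deficit from the equilibrium value, taken at $p_\alpha=q_\alpha$, is
$\delta(\psi)=\sum_\alpha d_\alpha$, where
\[
d_\alpha=(p_\alpha-q_\alpha)L_\alpha
\qquad\text{or}\qquad
d_\alpha=p_\alpha\log\frac{p_\alpha}{q_\alpha}-p_\alpha+q_\alpha ,
\]
respectively. We set $W=\sum q_\alpha L_\alpha^2(1+L_\alpha)$ in the Boltzmann
case and $W=0$ in the observational case. The number $W$ measures the spread
of entropies in equilibrium.

The time evolution is simple. Let $H|n\rangle=E_n|n\rangle$, and assume
throughout that the gaps $E_n-E_1$, $n\ge2$, are linearly independent over the
rationals. This holds for almost every spectrum. By the Kronecker--Weyl
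theorem, the orbit of $\psi(0)=\sum a_n|n\rangle$ is then equidistributed, up
to an overall phase, on the torus of states $\sum a_ne^{i\theta_n}|n\rangle$.
We denote the uniform measure on this torus by $\mu$. It depends on $\psi(0)$,
and it is what we mean by a fraction of time.

Finally, fix a unit vector $\phi$ in some macrostate $\beta$, and define
\[
s_0=S_\beta-S_0,\qquad K=D\sum_n|\langle n|\phi\rangle|^4\ge1 .
\]
Thus $K/D$ is the long-time average of the return probability of $\phi$.
Gaussian amplitudes give $K\approx2$ or $3$, but much larger values will be
allowed.

\begin{theorem}
For $0<\Delta<L$ put
\[
p=\frac\Delta L,\qquad
\sigma=K\Delta+s_0+\log\frac1p+\frac{36W}{\Delta},\qquad
\eps=\frac\sigma L,\qquad M=\frac{Dp}{L^2}.
\]
Let $100\sigma\le s\le L/2$. Let $Q$ project on the macrostates with
$S_\alpha\le S_0+s$, and let $\Pi$ be any fixed projector. Suppose that $m$,
$\Tr Q$ and $\Tr\Pi$ are at most $M$. Then the following hold for every
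$\psi(0)$ outside a set of uniform measure at most $1/M$.

(a) The fraction of time spent at depth $\Delta$ or more obeys
\[
e^{-Dp(1+14\eps)}\le\mu(\delta\ge\Delta)\le e^{-Dp(1-4\eps)} .
\]

(b) At all but a fraction $e^{-M}$ of the times $t$ with
$\delta(\psi(t))\ge\Delta$,
\begin{equation}\label{weight}
\bigl|\,\|Q\psi(t)\|^2-p\,\bigr|\le22\,\frac\sigma s\,p ,
\end{equation}
and, simultaneously for all $|\tau|\le e^M/\|H\|$,
\begin{equation}\label{history}
\bigl\|\Pi\psi(t+\tau)-\Pi e^{-iH\tau}Q\psi(t)\bigr\|^2
\le34\,\frac\sigma s\,p .
\end{equation}
\end{theorem}

We identify the branch $Q\psi(t)$ with the big bang. As an illustration take
$L=10^{122}$, $\log m\ll L$, $K=3$, $s_0=0$ and $W\le1/10$, and consider a dip
of a single unit, $\Delta=1$. Then $\sigma<300$ and $M/D\approx e^{-843}$. A
kilogram of matter lowers the de Sitter entropy by about $10^{69}$, so $\Pi$
can include every macrostate that contains an observer. Choose $s=10^8$. By
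(\ref{weight}) the dip contains a branch whose entropy is within $10^8$ of the
minimum, out of a range of $10^{122}$. By (\ref{history}) the rest of the wave
function, isolated brains included, contributes to $\Pi$ at most about
$10^{-4}$ of the weight of this branch. This is so at each time in a window far
longer than the age of the universe.

The proof uses three lemmas. With $h(r)=r-1-\log r\ge0$, define the cost of a
state by
\[
C=\sum_\alpha c_\alpha,\qquad c_\alpha=q_\alpha\,h(p_\alpha/q_\alpha).
\]

\begin{lemma}\label{cost}
For any decomposition into $m$ orthogonal subspaces and any number $b>1$, a
uniformly random unit vector has $C\ge c$ with probability at most
$(2b)^me^{-Dc(1-1/b)}$.
\end{lemma}

\begin{proof}
Write $\psi=g/\|g\|$, where $g$ has independent standard complex Gaussian
components. The variables $G_\alpha=\|P_\alpha g\|^2$ are independent and gamma
distributed with shapes $V_\alpha$. Put
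$Y_\alpha=V_\alpha h(G_\alpha/V_\alpha)$. The Chernoff bounds for the two
tails of $G_\alpha$ give $\Pr(Y_\alpha\ge y)\le2e^{-y}$, and so
$\E e^{(1-1/b)Y_\alpha}\le2b$. Since
$\sum Y_\alpha=DC+Dh(\|g\|^2/D)\ge DC$, Markov's inequality gives the claim.
\end{proof}

The next lemma compares cost with depth. In the observational case it is a
version of a known comparison between a relative entropy and its reverse
\cite{sv}.

\begin{lemma}\label{compare}
For both entropies,
\begin{equation}\label{e1}
d_\alpha\le Lp_\alpha+q_\alpha,\qquad
c_\alpha\ge p_\alpha-q_\alpha\log(e/q_\alpha).
\end{equation}
If $B\ge L/2$, sums over any set of macrostates with $L_\alpha\le B-1$ obey
\begin{equation}\label{e2}
\sum d_\alpha\le B\sum c_\alpha+W/L .
\end{equation}
In the Boltzmann case, for any $B>0$ and any set of macrostates,
\begin{equation}\label{e3}
\sum d_\alpha\ge-B\sum c_\alpha-W/(2B).
\end{equation}
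\end{lemma}

\begin{proof}
Both parts of (\ref{e1}) follow from $p_\alpha\le1$ and $L_\alpha\le L$.

In the observational case $d_\alpha=q_\alpha f(p_\alpha/q_\alpha)$ with
$f(r)=r\log r-r+1$. The functions $f$ and $h$ vanish at $r=1$ together with
their first derivatives. For $r\le1$ we have $f''\le h''$, so $f\le h$ there.
For $r=e^y>1$,
\[
f=\sum_{j\ge2}\frac{(j-1)y^j}{j!}\le(1+y)\sum_{j\ge2}\frac{y^j}{j!}=(1+y)h .
\]
Hence $d_\alpha\le(1+L_\alpha)c_\alpha$, which gives (\ref{e2}).

In the Boltzmann case we use $u(r-1)\le h(r)-u-\log(1-u)$ for $u<1$, which
follows by maximizing over $r$. The term $-u-\log(1-u)$ is at most
$u^2/(2(1-u))$ for $u\ge0$ and at most $u^2/2$ for $u\le0$. The choice
$u=-L_\alpha/B$ gives (\ref{e3}). The choice $u=L_\alpha/B$ gives
$d_\alpha\le Bc_\alpha+q_\alpha L_\alpha^2/(2(B-L_\alpha))$. When
$B-L_\alpha\ge1$ we have $1/(B-L_\alpha)\le(1+L_\alpha)/B$, and (\ref{e2})
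follows.
\end{proof}

Lemma \ref{cost} concerns the whole sphere of states. To show that dips occur
on a given orbit we need a lower bound on its torus. Let
$\gamma(y)=\log I_0(2y)$ and $\rho(y)=\gamma'(y)/2$, where
$I_0(2y)=\int e^{2y\cos\theta}d\theta/2\pi$. Bessel's equation reads
$(y\rho)'=2y(1-\rho^2)$. Integrating it gives first $\rho\le y$ and then
\begin{equation}\label{bessel}
y^2-\tfrac12y^4\le y\rho(y)\le y^2,\qquad
y^2-\tfrac14y^4\le\gamma(y)\le y^2\qquad(y\ge0).
\end{equation}
Both $y\rho$ and $\gamma$ are also nonnegative.

\begin{lemma}\label{tilt}
Let $Y=\sum y_n\cos\theta_n$, with fixed $y_n\ge0$ and independent uniform
phases. Put $A=\sum y_n\rho(y_n)$, $J=2A-\sum\gamma(y_n)$ and $N=\sum y_n^2$.
Then
\[
\Pr\bigl(Y\ge A-\sqrt{2N}\bigr)\ge\tfrac12\,e^{-J-2\sqrt{2N}} .
\]
\end{lemma}

\begin{proof}
This is Cram\'er's change of measure. Under the density
$e^{2Y-\sum\gamma(y_n)}$ the phases remain independent, and $Y$ has mean $A$
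and variance at most $N$. The event $|Y-A|\le\sqrt{2N}$ then has probability at
least $1/2$. On this event the density is at most $e^{J+2\sqrt{2N}}$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
The hypotheses imply $p\le Kp\le\eps\le1/200$. Hence $\sigma>5$, $L>1000$,
$p\ge e^{-L/200}$ and, since $D\ge e^L$, $M>e^{900}$. We also note that
\[
Dp\eps=ML\sigma,\qquad\Delta\eps=\sigma p,\qquad W/L\le\Delta\eps/36 .
\]

We begin with the upper bounds. By Lemma \ref{cost} with $b=L$, any
decomposition into at most $M$ subspaces satisfies
\begin{equation}\label{annealed}
\Pr(C\ge c)\le e^{-D(c-2p\eps)}\qquad(c\le2p).
\end{equation}
By unitary invariance, the average of $\mu(X)$ over $\psi(0)$ equals the
uniform measure $\Pr(X)$ for any fixed set $X$ of states. Therefore
\begin{equation}\label{markov}
\mu(X)\le e^{Dp\eps}\Pr(X)
\end{equation}
except for a set of initial states of measure at most $e^{-Dp\eps}$. If
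$\delta\ge\Delta$, then (\ref{e2}) with $B=L+1$ gives $C\ge p(1-\eps)$. Together
with (\ref{annealed}) and (\ref{markov}), this proves the upper bound in (a).

Next we define a set of exceptional states. Let $Q_\tau$ project on the range
of $(1-Q)e^{iH\tau}\Pi$. Then $Q+Q_\tau$ is a projector of rank at most $2M$,
and
\begin{equation}\label{rest}
\|\Pi e^{-iH\tau}(1-Q)\psi\|\le\|Q_\tau\psi\| .
\end{equation}
Let $\tau_j$ run over the integer multiples of $p/\|H\|$ in the window
$|\tau|\le e^M/\|H\|$. Put $c_*=p(1+20\eps)$, and let $X$ be the union of the
sets
\[
\{C\ge c_*\}\qquad\text{and}\qquad
\{\|(Q+Q_{\tau_j})\psi\|^2\ge c_*+p\eps\}.
\]
There are at most $2e^M/p+2\le e^{Dp\eps}$ of them. For $q\le2p/L^2$ we have
$q\log(e/q)\le p\eps$. By the second inequality in (\ref{e1}), a state in a set
of the second kind therefore has cost at least $c_*$ for the decomposition
into $Q+Q_{\tau_j}$ and its complement. So (\ref{annealed}) bounds each set by
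$e^{-Dp(1+18\eps)}$, and (\ref{markov}) gives
\begin{equation}\label{bad}
\mu(X)\le e^{-Dp(1+16\eps)} .
\end{equation}

We turn to the lower bound. Write $\psi(0)=g/\|g\|$ as before. Put
$v=p(1+10\eps)$ and $y_n=\sqrt{Dv}\,|\langle n|\phi\rangle|\,|g_n|$. After a
shift of the phases, the states on the torus satisfy
$p_\beta\ge|\langle\phi|\psi\rangle|^2\ge Y^2/(Dv\|g\|^2)$. Averaging over $g$
gives
\[
\sum\E y_n^2=Dv,\qquad\sum\E y_n^4=2KDv^2 .
\]
Since $Kv\le1.1\eps$, (\ref{bessel}) yields $\E A\ge Dv(1-1.1\eps)$ and
$\E J\le Dv(1+0.6\eps)$. Each of $A$, $J$, $N$ is a sum of independent terms,
bounded in modulus by $y_n^2$, $2y_n^2$, $y_n^2$ respectively. Their variances
are thus at most $2KDv^2$, $8KDv^2$, $2KDv^2$. The variable $\|g\|^2$ has mean
and variance $D$. As $1\le K\le\eps/p$, Chebyshev's inequality shows that
\begin{gather*}
A\ge Dv(1-2.1\eps),\qquad J\le Dv(1+1.6\eps),\\
N\le2Dv,\qquad\|g\|^2\le D(1+\eps),
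\end{gather*}
except with probability at most $13/(Dp\eps)$. Because $Dv\eps^2\ge M\sigma^2$,
we have $\sqrt{2N}\le0.4Dv\eps$ and $\log2\le0.1Dv\eps$. Lemma \ref{tilt} now
gives $Y\ge Dv(1-2.5\eps)$ on a set of measure at least
$e^{-Dv(1+2.5\eps)}$. On that set $p_\beta\ge v(1-6\eps)\ge p(1+3\eps)$. Hence
\begin{equation}\label{good}
\mu\bigl(p_\beta\ge p(1+3\eps)\bigr)\ge e^{-Dp(1+13\eps)} .
\end{equation}

Every state outside $X$ with $p_\beta\ge p(1+3\eps)$ has $\delta>\Delta$. In the
observational case all $d_\alpha$ are nonnegative, so
\[
\delta\ge p_\beta(L-s_0+\log p-1)\ge\Delta(1+3\eps)(1-1.2\eps)>\Delta .
\]
In the Boltzmann case note that $s_0\le s$, so $q_\beta\le p/L^2$. Then
(\ref{e1}) and $C<c_*$ give $\sum_{\alpha\ne\beta}c_\alpha\le18p\eps$. By
(\ref{e3}) with $B=L/36$ we get $\sum_{\alpha\ne\beta}d_\alpha\ge-\Delta\eps$,
and so
\[
\delta\ge\Delta(1+3\eps)(1-\eps)-\Delta/L^2-\Delta\eps>\Delta .
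\]
Subtracting (\ref{bad}) from (\ref{good}) proves the lower bound in (a). It
follows that $X$ occupies at most a fraction $e^{-2Dp\eps}\le e^{-M}$ of the
times with $\delta\ge\Delta$. The initial states that we have discarded have
total measure at most $13/(Dp\eps)+2e^{-Dp\eps}<1/M$.

It remains to check (\ref{weight}) and (\ref{history}) for a state
$\psi\notin X$ with $\delta\ge\Delta$. Put $w=\|Q\psi\|^2$ and
$q=\Tr Q/D\le p/L^2$. Apply (\ref{e1}) to the macrostates in $Q$, and apply
(\ref{e2}) with $B=L+1-s$ to the others. This gives
\[
\Delta\le Lw+q+(L+1-s)\bigl[c_*-w+(1+L)q\bigr]+W/L .
\]
The terms containing $q$ add up to at most $L^2q\le p$. Rearranging,
\[
(s-1)(c_*-w)\le Lc_*-\Delta+p+W/L\le21\sigma p .
\]
Thus $w\ge c_*-22\sigma p/s$. Since $\psi\notin X$, we also have
$w+\|Q_{\tau_j}\psi\|^2<c_*+p\eps$ for every $j$. As $\eps\le\sigma/s$, these two
inequalities give (\ref{weight}) and $\|Q_{\tau_j}\psi\|^2\le23\sigma p/s$. Any
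$\tau$ in the window has a $\tau_j$ with
$\|e^{-iH\tau}-e^{-iH\tau_j}\|\le p\le\sqrt{\sigma p/s}$. Now (\ref{history})
follows from (\ref{rest}) and $(\sqrt{23}+1)^2<34$.
\end{proof}

Theorem 1 makes no random-matrix assumption, but it is confined to dips with
$K\Delta\ll L$. The fluctuations envisaged in \cite{bak} have $\Delta$
comparable to $L$. We can treat them in the standard model of a chaotic system,
in which the eigenvectors are random. Let $\xi=|z||z'|$, with $z,z'$ independent
standard complex Gaussians, so that $\E\xi=\pi/4$. Define
\[
\Gamma(\lambda)=\E\log I_0(2\lambda\xi),\qquad
\Phi(x)=\sup_{\lambda\ge0}\bigl[2\lambda\sqrt x-\Gamma(\lambda)\bigr].
\]
The function $\rho$ increases strictly from $0$ to $1$. Hence
$\Gamma'(\lambda)/2=\E\,\xi\rho(\lambda\xi)$ increases strictly from $0$ to
$\pi/4$. For $0\le x<\pi^2/16$ the supremum is attained where
$\Gamma'(\lambda)=2\sqrt x$, and there $\Phi(x)=\lambda\Gamma'-\Gamma$. So $\Phi$
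is continuous and strictly increasing on this interval. Its expansion
$\Phi(x)=x+x^2+O(x^3)$ agrees with Theorem 1(a).

\begin{theorem}
Consider a sequence of systems with $L\to\infty$ and $\log m=o(L)$. Let the
eigenbasis of $H$ be obtained from a basis adapted to the macrostates by a Haar
random element of $U(D)$ or of $O(D)$. In the second case assume $V_0\ge2$. Let
$\psi(0)$ be independent of the eigenbasis and uniform on the complex unit
sphere. Fix $0<x<\pi^2/16$ and $0<\eta<1$. The following limits hold in
probability, for both entropies.

(a) For any fixed nonzero sum $\Pi$ of macrostate projectors with
$\Tr\Pi=o(D)$,
\[
-\frac1D\log\mu\bigl(\|\Pi\psi\|^2\ge x\bigr)\to\Phi(x),\qquad
\sup_t\|\Pi\psi(t)\|^2\to\frac{\pi^2}{16}.
\]

(b) The entropy deficit obeys
\[
-\frac1D\log\mu(\delta\ge xL)\to\Phi(x),\qquad
\sup_t\frac{\delta(\psi(t))}{L}\to\frac{\pi^2}{16}.
\]

(c) Let $Q$ project on the macrostates with $S_\alpha\le S_0+\eta L$, and let
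$\Pi_*$ project on those with $L_\alpha>\ell=\log m+\sqrt L$. Under $\mu$
conditioned on $\delta\ge xL$, we have $\|Q\psi\|^2\to x$ and
$\|(\Pi_*-Q)\psi\|^2\to0$.
\end{theorem}

The number $\pi^2/16$ is due to Deutsch, \v Safr\'anek and Aguirre \cite{dsa}.
They obtained it heuristically for subspaces of dimension $k$ with $k^2\ll D$,
and proposed that the maximum is governed by $k^2/D$. Part (a) shows that
$k\ll D$ suffices. This matters here, because the subspace of states containing
observers has $k^2\gg D$. For $k=1$ the rate follows from a calculation like
that of \cite{ck}. Its independence of $k$ parallels a known property of the
Hopfield model with few patterns \cite{st}.

\begin{proof}[Proof of Theorem 2]
We use three standard facts \cite{vershynin}.
\begin{itemize}
\item If $Z$ is a $D\times k$ matrix of independent standard Gaussians and
$k=o(D)$, the extreme singular values of $Z/\sqrt D$ tend to one in probability.
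\item For $0<\kappa<1$ there is a set $\mathcal N$ of at most $(3/\kappa)^{2k}$
unit vectors in $\mathbb C^k$ such that
$(1-\kappa)\|a\|\le\max_{u\in\mathcal N}\operatorname{Re}\langle u|a\rangle$
for all $a\in\mathbb C^k$.
\item By Bernstein's inequality, an average of $D$ independent variables with
uniform exponential tail bounds exceeds its mean by $\kappa$ with probability
at most $e^{-cD}$. Here $c>0$ depends only on $\kappa$ and the tail bounds.
\end{itemize}

Let $k=\Tr\Pi$. In the energy basis, the range of $\Pi$ is distributed as the
complex span of the columns of such a matrix $Z$, whose entries are complex for
$U(D)$ and real for $O(D)$. Write $\psi(0)=g/\|g\|$, and let $g_\theta$ have
components $g_ne^{i\theta_n}$. Uniformly on the torus,
\[
\|\Pi\psi\|=(1+o(1))\,\|Z^\dagger g_\theta\|/D .
\]
For a unit vector $u$ put $\xi_n(u)=|(Zu)_n||g_n|$. These variables are
independent and have exponential tail bounds uniform in $u$. Fix $\lambda$, and
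let $F(y)$ be either $y$ or $\gamma(\lambda y)$. Both grow at most linearly.

We claim that $\E F(\xi_n(u))\le\E F(\xi)$. In the complex case this is an
equality. In the real case $|(Zu)_n|^2$ is distributed as $aG^2+(1-a)G'^2$,
with $0\le a\le1$ and $G,G'$ independent standard real Gaussians. Now $F(y)$ is
concave in $y^2$. For $\gamma$ this follows from the product
$I_0(2y)=\prod_i(1+4y^2/j_i^2)$ over the positive zeros of $J_0$. The
expectation is therefore concave in $a$ and symmetric under $a\to1-a$. It is
largest at $a=1/2$, which reproduces the complex case. This proves the claim.

Since $|\mathcal N|=e^{o(D)}$, a union bound shows that, with probability
tending to one, all $u\in\mathcal N$ satisfy
\[
\sum_n\xi_n(u)\le D\Bigl(\frac\pi4+\kappa\Bigr),\qquad
\sum_n\gamma(\lambda\xi_n(u))\le D\bigl(\Gamma(\lambda)+\kappa\bigr).
\]
The first inequality gives
$\sup_t\|\Pi\psi(t)\|\le(\pi/4+\kappa)/(1-\kappa)+o(1)$. The second sum is the
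logarithm of the $\mu$-average of
$\exp(2\lambda\operatorname{Re}\langle Zu|g_\theta\rangle)$. For large $D$,
Markov's inequality then gives
\[
\mu\bigl(\|\Pi\psi\|^2\ge x\bigr)\le|\mathcal N|\,
e^{-D[2\lambda(1-2\kappa)\sqrt x-\Gamma(\lambda)-\kappa]} .
\]
Taking the optimal $\lambda$ and letting $\kappa\to0$ yields both upper bounds
in (a).

For the lower bounds, the range of $\Pi$ contains a vector $z=Zu$ with
independent standard complex Gaussian components. We take $u=e_1$ in the complex
case and $u=(e_1+ie_2)/\sqrt2$ in the real case. Apply Lemma \ref{tilt} with
$y_n=\lambda|z_n||g_n|$. By the law of large numbers,
\[
A/D\to\lambda\Gamma'/2,\qquad J/D\to\lambda\Gamma'-\Gamma,\qquad
N/D\to\lambda^2 .
\]
Hence $\|\Pi\psi\|\ge Y/(\lambda\|z\|\|g\|)\ge\Gamma'(\lambda)/2-o(1)$ on a set
of measure at least $e^{-D(\lambda\Gamma'-\Gamma+o(1))}$. Letting
$\Gamma'(\lambda)/2$ decrease to $\sqrt x$ gives the rate. Since the orbit is
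dense in the torus, letting $\lambda\to\infty$ gives the supremum. This proves
(a).

Either deficit equals $\sum p_\alpha L_\alpha$ minus a Shannon entropy, which
lies between $0$ and $\log m$. For large $L$ we have $Q\le\Pi_*$, and so
\[
L\|P_0\psi\|^2-\log m\ \le\ \delta\ \le\
L\|\Pi_*\psi\|^2-\eta L\|(\Pi_*-Q)\psi\|^2+\ell .
\]
Here $\ell=o(L)$ and $\Tr\Pi_*\le mDe^{-\ell}=o(D)$. Part (a), applied to $P_0$
and to $\Pi_*$, gives (b) by the continuity of $\Phi$.

Finally, let $\kappa>0$ be small. As $\Phi(x+\kappa)>\Phi(x)$, we have
$\|\Pi_*\psi\|^2\le x+\kappa$ at all but an exponentially small fraction of the
times with $\delta\ge xL$. At these times the last display gives
$\|\Pi_*\psi\|^2\ge x-o(1)$ and $\|(\Pi_*-Q)\psi\|^2\le(\kappa+o(1))/\eta$.
Letting $\kappa\to0$ proves (c).
\end{proof}

The picture of \cite{bak} is thus changed in two ways. In the chaotic model a
typical wave function never enters a low-entropy macrostate as a whole, so the
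big bang is always a branch. On the other hand, one need not assume that the
fluctuation was huge. Shallow dips and deep dips both reach the bottom of the
entropy range, and they differ in the weight $\Delta/L$ of the branch that gets
there.

Equation (\ref{history}) holds for both signs of $\tau$. After the dip, the part
of the state that is far from equilibrium is, within the stated error, the
forward evolution of a low-entropy state. Before the dip, it is the backward
evolution of the same state. This is a counterpart, for a single wave function,
of the time-symmetric histories described in \cite{bak,acj}.

These results have limits. They concern excursions of the entropy of the global
state, which is the setting of \cite{cdd}. The weight $p_\alpha$, averaged over
all time and over initial states, is still $q_\alpha$. If one counts observers
by integrating Born weights over eternity, including the nearly stationary
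weights present in equilibrium, the objection of \cite{dks} remains. It has been
argued that stationary weights do not represent events \cite{bcp}, and we do not
settle that question. What we have shown is that the dynamical excursions do not
obey the rule that the smallest departure from equilibrium is the likeliest. We
also do not determine which vector in the low-entropy subspace appears, so the
particular features of our universe are not explained. Some condition like the
one on $K$ is needed, since a macrostate spanned by energy eigenstates has a
constant weight.

Lastly, all frequencies above refer to the time of the finite quantum system.
As in \cite{bak}, the existence of that system, the identification of its time
with a gravitational time, and the reading of its lowest macrostates as a big
bang geometry are assumptions. In a concrete dual of de Sitter space the main
dynamical hypothesis of Theorem 1 could be tested by computing $K$, that is, the
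late-time return probability of one low-entropy state.

\end{document}
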